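\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\reg{\mathrm{reg}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{The semisimple Shafarevich morphism\\ without variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
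We give a short proof of Brunebarbe's theorem on the existence of the Shafarevich morphism for semisimple local systems of bounded rank on a normal complex algebraic variety. Instead of deforming the local systems to variations of Hodge structure, we work with their pluriharmonic maps, whose fibres are complex analytic wherever the Higgs field is nilpotent.
\end{abstract}

\section{Introduction}

Shafarevich asked if smooth projective varieties have holomorphically convex universal coverings \cite[IX.4.3]{Sha}. The answer is positive when the fundamental group is linear over $\bC$ \cite{KR,Eys,EKPR}, and a counterexample to the general statement has recently been announced \cite{OAI}. Holomorphic convexity implies that the connected compact analytic subsets of the covering can all be contracted by one proper map. This weaker property, studied by Campana \cite{Cam} and Koll\'ar \cite{Kol}, is also of interest for intermediate coverings and for open varieties. For open varieties one imposes a condition at infinity.

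\begin{definition*}[\cite{Bru}]
Let $X$ be a connected complex algebraic variety and $H$ a normal subgroup of $\pi_1(X)$. Call $(X,H)$ maximal if $\pi_1(\Delta^\ast)\to\pi_1(X)/H$ is non-trivial whenever $X$ is open in a connected variety $\bar X$ and $v\colon\Delta\to\bar X$ is a holomorphic disc with $v^{-1}(X)=\Delta^\ast$.
\end{definition*}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{Bru}. We write $\tilde X^H\to X$ for the covering with group $\pi_1(X)/H$. A \emph{fibration} is a proper surjective holomorphic map with connected fibres.

\begin{thmintro}[Brunebarbe]\label{main}
Let $X$ be a connected normal complex algebraic variety, and let $H_0$ be the common kernel of a family of semisimple complex representations of $\pi_1(X)$ of bounded dimension. Let $H\subset\pi_1(X)$ be a normal subgroup commensurable with $H_0$, such that $(X,H)$ is maximal.
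\begin{enumerate}
\item There is a fibration from $\tilde X^H$ onto a normal complex space whose compact analytic subsets are all finite.
\item There is a fibration $\sh_X^H\colon X\to\Sh_X^H$ onto a connected complex space with the following property. For every morphism $Z\to X$ from a connected proper variety, the composite $Z\to\Sh_X^H$ is constant exactly when $\pi_1(Z)$ has finite image in $\pi_1(X)/H$.
\end{enumerate}
\end{thmintro}

The smooth projective case goes back to Katzarkov--Ramachandran \cite{KR} for surfaces and to Eyssidieux \cite{Eys}. Deng--Yamanoi \cite{DY} treated quasi-projective varieties independently of \cite{Bru}. Bakker--Brunebarbe--Tsimerman \cite{BBT} then removed the semisimplicity assumption and proved that the morphism is algebraic; we do not recover these refinements. See \cite{Bak} for a recent survey.

The proofs in \cite{Eys,Bru,DY,BBT} share a plan. The given family is enlarged to a subset of the character variety that is stable under rescaling of Higgs fields. This subset is shown to contain variations of Hodge structure, and their period maps are combined with the non-archimedean Katzarkov--Zuo reductions. On an open variety this requires the Kobayashi--Hitchin correspondence for parabolic Higgs bundles and Mochizuki's deformation theorem \cite{Moc06}. The argument of \cite{Bru} also uses a $p$-adic finiteness criterion in character varieties and an extension of a theorem of Lasell--Ramachandran.

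We keep from these works the idea of using an archimedean map on the fibres of the Katzarkov--Zuo reductions. We also keep their two basic inputs: the existence of these reductions (Theorem \ref{KZ}), and the existence of a tame pluriharmonic map for a semisimple representation (Theorem \ref{Mochizuki}). The other tools just listed are not used. The place of the period maps is taken by the following elementary statement.

\begin{thmintro}[see Theorem \ref{integral} and Proposition \ref{nilpotent}]\label{B}
Let $u$ be a pluriharmonic map from a complex manifold to $\GL_n(\bC)/\mathrm{U}(n)$, with Higgs field $\theta$. Near any closed analytic subset on which $u$ is constant, there is a holomorphic matrix-valued function $f$ such that $df$ is pointwise conjugate to $\theta$. If $\theta$ is nilpotent along an analytic subset $Y$, then $u|_Y$ and $f|_Y$ have locally the same fibres.
\end{thmintro}

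The point of the second assertion is that $du$ kills a real tangent vector $\xi$ exactly when $\theta(\xi)$ is skew-Hermitian, and a skew-Hermitian nilpotent matrix is zero. To exploit it, we pass to representations over $\bQ$ and perform the Katzarkov--Zuo construction at the archimedean place too. On a connected fibre $Y$ of all the reductions, the monodromy is discrete and $\theta$ is nilpotent. The fibres of $u$ over $Y$ are then complex analytic, and the Schwarz lemma keeps them away from infinity. The function $f$ supplies the holomorphic equations needed to contract them in $\tilde X^H$.

Several of the techniques are borrowed. The form $df$ is the normalized potential of Dorfmeister--Pedit--Wu \cite{DPW,DE}, obtained from Uhlenbeck's extended solution \cite{Uhl}. The closest earlier work in this direction is Daniel's \cite{Dan}. He attaches an infinite-dimensional period map to a harmonic bundle and uses it to integrate the foliation $\ker\theta$ considered by Mok \cite{Mok}. Under additional hypotheses he also describes the Shafarevich morphism by means of this map. The Albanese map of a spectral covering is a standard device \cite{Zuo,Eys,CDY}. The estimate for nilpotent Higgs fields is Simpson's \cite{Sim90}, and we use it as in Griffiths' proof of the properness of period maps \cite[\S 9]{Gri}. Related properness results for pluriharmonic maps appear in \cite{BBT}.

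\subsection*{Conventions.}
Varieties are reduced and separated, but may be reducible. Complex spaces are reduced and Hausdorff. Analytic subsets are closed and complex analytic. We use resolution of singularities and basic analytic geometry \cite{GR} freely.

\section{Total contractions}

A \emph{total contraction} of a normal complex space $W$ is a fibration $q\colon W\to S$ onto a normal complex space whose compact analytic subsets are finite. Its fibres are the maximal connected compact analytic subsets of $W$. By Stein factorization, $S$ is the ringed space quotient of $W$ by this partition. In particular, every automorphism of $W$ descends to $S$.

\begin{lem}\label{criterion}
Let $W$ be a complex manifold. Suppose that every $w\in W$ has an open neighbourhood $U$ with a holomorphic map $\varphi\colon U\to T$ to a complex space such that:
\begin{enumerate}
\item[(a)] the connected component of $w$ in $\varphi^{-1}(\varphi(w))$ is compact;
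\item[(b)] $\varphi$ is locally constant on $Z\cap U$, for every compact analytic $Z\subset W$.
\end{enumerate}
Then $W$ has a total contraction.
\end{lem}

\begin{proof}
By (a), there is an open set $U_0\Subset U$ containing $w$ whose boundary misses $\varphi^{-1}(\varphi(w))$. Replace $T$ by $T\setminus\varphi(\partial U_0)$, and $U$ by the preimage of this set in $U_0$. Then $\varphi$ is proper.

Suppose that a connected compact analytic subset $Z\subset W$ meets a fibre of $\varphi$. The intersection is compact, and it is open in $Z$ by (b), so it equals $Z$. Hence the connected components of the fibres of $\varphi$ are maximal connected compact analytic subsets of $W$. These maximal subsets therefore partition $W$, and each $U$ is saturated for the partition.

Let $q\colon W\to S$ be the ringed space quotient. Over $q(U)$ it is the Stein factorization of $\varphi$, so it is a fibration onto a normal complex space. Two distinct fibres have disjoint neighbourhoods, which by properness can be taken saturated. Thus $S$ is Hausdorff. Finally, the preimage of a connected compact analytic subset of $S$ is connected, compact and analytic, so it is a single fibre.
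\end{proof}

\begin{lem}\label{quotient}
Let $X$ be a connected normal variety, and let $H_1\subset H$ be normal subgroups of $\pi_1(X)$ with $H/H_1$ finite. If $\tilde X^{H_1}$ has a total contraction, then both conclusions of Theorem \ref{main} hold for $(X,H)$.
\end{lem}

\begin{proof}
Put $\tilde X=\tilde X^{H_1}$ and $\Gamma=\pi_1(X)/H_1$, and let $q\colon\tilde X\to S$ be the total contraction. As $q$ is proper and surjective, the induced action of $\Gamma$ on $S$ is properly discontinuous. For any subgroup $G\subset\Gamma$, the quotient $G\backslash S$ is thus a normal complex space \cite{Car}. The map $G\backslash\tilde X\to G\backslash S$ is a fibration, because its fibres are images of fibres of $q$ and every compact subset of $G\backslash S$ lies in the image of a compact subset of $S$.

For $G=H/H_1$, the map $S\to G\backslash S$ is finite, and we obtain the first conclusion. For $G=\Gamma$ we obtain a fibration $\sh_X^H\colon X\to\Gamma\backslash S$. Let $Z\to X$ be a morphism with $Z$ connected and proper, and let $\tilde Z$ be a connected component of $Z\times_X\tilde X$. Its stabilizer $\Gamma_Z$ is, up to conjugation, the image of $\pi_1(Z)$ in $\Gamma$. It is finite if and only if the image of $\pi_1(Z)$ in $\pi_1(X)/H$ is finite.

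If $\Gamma_Z$ is finite, then $\tilde Z$ is compact and maps to a point of $S$, so $\sh_X^H$ is constant on $Z$. Conversely, if $\sh_X^H$ is constant on $Z$, then $\tilde Z$ maps into a discrete $\Gamma$-orbit, hence to a point. This point is fixed by $\Gamma_Z$, which is therefore finite.
\end{proof}

\section{Maximal pairs}

Let $Y'\subset\bar Y'$ be a smooth compactification with simple normal crossing boundary. A \emph{meridian} is a loop in $Y'$ bounding a small holomorphic disc that meets the boundary transversally at one smooth point. There are finitely many meridians up to free homotopy. Maximality will be used only through the following property of a homomorphism $\pi_1(X)\to\Gamma$.
\begin{itemize}
\item[(M)] Every smooth variety $Y'$ with a proper morphism to $X$ has a compactification as above whose meridians all have infinite order in $\Gamma$.
\end{itemize}

\begin{lem}\label{M}
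If $(X,H)$ is maximal, then $\pi_1(X)\to\pi_1(X)/H$ satisfies \textup{(M)}.
\end{lem}

\begin{proof}
Choose a compactification $\bar X$ of $X$, and choose $\bar Y'$ so that $Y'\to X$ extends to $\bar Y'\to\bar X$. By properness, the preimage of $X$ is $Y'$. A meridian $\gamma$ thus gives a disc $v\colon\Delta\to\bar X$ with $v^{-1}(X)=\Delta^\ast$. Maximality, applied to $t\mapsto v(t^m)$, shows that $\gamma^m\notin H$ for every $m\geq1$.
\end{proof}

\section{Rational representations}

Likewise, the given family of representations will be used only through the following property of a group $\Gamma$.
\begin{itemize}
\item[(R)] Every infinite subgroup of $\Gamma$ has infinite image under some semisimple representation $\Gamma\to\GL_n(\bQ)$.
\end{itemize}

\begin{lem}\label{R}
Let $\Gamma$ be a finitely generated group. Suppose that, for some $r$, the common kernel $N$ of its semisimple complex representations of dimension at most $r$ is finite. Then $\Gamma$ satisfies \textup{(R)}.
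\end{lem}

\begin{proof}
The irreducible representations form an open subvariety $R$ of the $\bar\bQ$-variety $\coprod_{d\leq r}\Hom(\Gamma,\GL_d)$. Since $R(\bar\bQ)$ is Zariski dense in $R(\bC)$, the common kernel of the $\tau\in R(\bar\bQ)$ is $N$.

Let $\Lambda\subset\Gamma$ be a subgroup with finite image under every semisimple rational representation. Any $\tau\in R(\bar\bQ)$ is defined over a number field. Its restriction of scalars to $\bQ$ is semisimple, because over $\bar\bQ$ it is a sum of Galois conjugates of $\tau$. Hence $\tau(\Lambda)$ is finite.

For $\gamma\in\Lambda$, the values of the regular function $\tau\mapsto\tr\tau(\gamma)$ on $R(\bar\bQ)$ are therefore algebraic integers. A non-constant regular function on an irreducible $\bar\bQ$-variety omits only finitely many values, so this function is constant on each irreducible component of $R$. It follows that the finite index subgroup
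\[
\Lambda\cap\ker\tau=\{\gamma\in\Lambda : \tr\tau(\gamma)=\dim\tau\}
\]
is the same for all $\tau$ in a given component. Thus $\Lambda\cap N$ has finite index in $\Lambda$, and $\Lambda$ is finite.
\end{proof}

\section{Pluriharmonic maps}

\subsection{Definitions}

Let $\cP_n\simeq\GL_n(\bC)/\mathrm{U}(n)$ be the space of positive definite Hermitian matrices $h$, with the Riemannian metric $\tr((h^{-1}dh)^2)$. The group $\GL_n(\bC)$ acts on it properly by isometries. So a discrete subgroup has closed discrete orbits and finite stabilizers.

Let $W$ be a complex manifold. We view a smooth map $u\colon W\to\cP_n$ as a metric on the trivial flat bundle, and we take adjoints and Hilbert--Schmidt norms with respect to this metric. Put
\[
\theta=-\tfrac12u^{-1}\partial u,\qquad \theta^\ast=-\tfrac12u^{-1}\bar\partial u,\qquad \nabla=d-\theta-\theta^\ast .
\]
The connection $\nabla$ is unitary, and $\theta$ is called the Higgs field. The map $u$ is \emph{pluriharmonic} if $(\nabla^{0,1}+\theta)^2=0$. In that case $\theta$ is holomorphic for $\nabla^{0,1}$, we have $\theta\wedge\theta=0$, and the connections
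\begin{equation}\label{flat}
\nabla+\lambda^{-1}\theta+\lambda\theta^\ast=d+\omega,\qquad \omega=(\lambda^{-1}-1)\theta+(\lambda-1)\theta^\ast,
\end{equation}
are flat for all $|\lambda|=1$; see \cite[\S1]{Sim92} and \cite[\S1.2]{Dan}. Pluriharmonicity is preserved by holomorphic pull-backs and direct sums. A pluriharmonic map is harmonic in local coordinates, hence real analytic \cite{Mor}.

On a disc, write $\theta=A\,dz$. Then $\partial_{\bar z}A=[A^\ast,A]$, and $\nabla$ has curvature $-[A,A^\ast]\,dz\wedge d\bar z$. This gives
\begin{align}
\partial_z\partial_{\bar z}u&=2u(A^\ast A+AA^\ast),\label{psh}\\
\partial_z\partial_{\bar z}\log|A|^2&\geq\frac{\langle[[A,A^\ast],A],A\rangle}{|A|^2}=\frac{|[A,A^\ast]|^2}{|A|^2}\qquad\text{where }A\neq0.\label{bochner}
\end{align}
The first formula follows by differentiating $\partial_zu=-2uA$. The second is the usual curvature inequality for the holomorphic section $A$ of the endomorphism bundle.

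For the rest of this section, $u\colon W\to\cP_n$ is pluriharmonic.

\begin{lem}\label{constant}
The map $u$ is locally constant on every compact analytic subset $Z\subset W$, and $\theta$ pulls back to zero on $Z_\reg$.
\end{lem}

\begin{proof}
By \eqref{psh}, on any holomorphic disc we have $\partial_z\partial_{\bar z}\tr u\geq0$, with equality only where $A=0$. So $\tr u$ is plurisubharmonic, hence locally constant on $Z$. Therefore $A=0$ on every disc in $Z$.
\end{proof}

\subsection{Holomorphic first integrals}

\begin{thm}[{Compare with \cite{DPW,Dan}}]\label{integral}
Let $F\subset W$ be an analytic subset on which $u$ is constant. There are an open neighbourhood $U$ of $F$, a holomorphic map $f\colon U\to M_n(\bC)$ vanishing on $F$, and a smooth map $g\colon U\to\GL_n(\bC)$, such that
\[
df=g\,\theta\,g^{-1}.
\]
\end{thm}

\begin{proof}
Let $\cA$ be the Banach algebra of series $\sum_{k\in\bZ}a_k\lambda^k$ with $a_k\in M_n(\bC)$ and $\sum\|a_k\|<\infty$. It is the direct sum of the closed subalgebras $\cA_-$ and $\cA_+$ of series supported in $k<0$ and in $k\geq0$.

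By \eqref{flat}, $\omega$ is an $\cA$-valued one-form with $d\omega+\omega\wedge\omega=0$. So at each $y\in F$ there is a unique germ of smooth $\cA$-valued function $G$ with
\[
dG=G\omega,\qquad G(y)=1.
\]
As $u$ is constant on $F$, the form $\omega$ pulls back to zero on $F_\reg$, so $G=1$ on $F$ near $y$. By uniqueness, these germs patch to a solution $G$ on a neighbourhood $U$ of $F$, with $G|_F=1$.

The map $\cA_-\times\cA_+\to\cA$, $(a,b)\mapsto(1+a)(1+b)$, has invertible differential at the origin. Shrink $U$ so that $G$ stays close to $1$. The inverse function theorem then gives a smooth factorization $G=G_-G_+$, where $G_\pm\in1+\cA_\pm$ are close to $1$ and equal to $1$ on $F$. By the Neumann series, $G_\pm^{-1}\in1+\cA_\pm$ as well. The equation $dG=G\omega$ becomes
\[
G_-^{-1}dG_-=G_+\,\omega\,G_+^{-1}-dG_+\,G_+^{-1}.
\]
Write $G_-=1+f\lambda^{-1}+\cdots$, and let $g$ be the constant term of $G_+$. Comparing the coefficients of $\lambda^{-1}$ gives $df=g\theta g^{-1}$. This form has type $(1,0)$, so $f$ is holomorphic.
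\end{proof}

\subsection{Nilpotent Higgs fields}

We say that $\theta$ is \emph{nilpotent along} an analytic subset $Y\subset W$ if, for every holomorphic $v\colon\Delta\to Y$, we have $v^\ast\theta=A\,dz$ with $A$ everywhere nilpotent.

\begin{prop}\label{nilpotent}
Suppose that $\theta$ is nilpotent along $Y$.
\begin{enumerate}
\item Let $(U,f)$ be as in Theorem \ref{integral}, and let $y\in Y\cap U$. Then the fibres of $u|_Y$ and $f|_{Y\cap U}$ through $y$ coincide near $y$. In particular, the fibres of $u|_Y$ are complex analytic.
\item There is a constant $C=C(n)$ such that, for every holomorphic $v\colon\Delta\to Y$, the map $u\circ v$ is $C$-Lipschitz for the Poincar\'e metric.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts rest on the fact that a normal nilpotent matrix is zero.

1. The two fibres are real analytic sets. Suppose that their germs at $y$ differ. By the curve selection lemma \cite{Loj}, there is a real analytic arc $c\colon[0,\varepsilon)\to Y\cap U$ starting at $y$ on which exactly one of $u$ and $f$ is constant. After decreasing $\varepsilon$, the arc extends to a holomorphic disc $v$, which lies in $Y$ by the identity theorem. So $v^\ast\theta=A\,dz$ with $A$ nilpotent, and
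\[
(u\circ c)'=-2u\,(A+A^\ast),\qquad (f\circ c)'=gAg^{-1}.
\]
Since $A+A^\ast=0$ forces $A=0$, these derivatives vanish at the same points. This is a contradiction. The last assertion follows by taking $F=\{y\}$ in Theorem \ref{integral}.

2. By homogeneity and compactness, there is $\kappa=\kappa(n)>0$ with $|[A,A^\ast]|^2\geq\kappa|A|^4$ for all nilpotent $A$. So \eqref{bochner} gives $\partial_z\partial_{\bar z}\log|A|^2\geq\kappa|A|^2$ where $A\neq0$. The Ahlfors--Schwarz lemma \cite{Ahl} yields $|A|^2\leq2\kappa^{-1}(1-|z|^2)^{-2}$. It remains to note that $|du(\xi)|=2|\theta(\xi)+\theta(\xi)^\ast|\leq4|\theta(\xi)|$ for every real tangent vector $\xi$.
\end{proof}

\section{Katzarkov--Zuo reductions}

In this section $X=\bar X\setminus D$, where $\bar X$ is a connected smooth projective variety and $D$ is a simple normal crossing divisor.

\subsection{Two existence theorems}

Here are the two results that we import from the global theory of harmonic maps. The first is due to Corlette \cite{Cor} when $D$ is empty.

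\begin{thm}[Mochizuki {\cite[Theorem 25.28]{Moc07}}]\label{Mochizuki}
For every semisimple $\rho\colon\pi_1(X)\to\GL_n(\bC)$, there is a $\rho$-equivariant pluriharmonic map from the universal covering of $X$ to $\cP_n$ which is tame. That is, the coefficients of $\det(t-\theta)$, which are holomorphic symmetric differentials on $X$, extend to sections of the bundles $\Sym^j\Omega^1_{\bar X}(\log D)$.
\end{thm}

The second comes from pluriharmonic maps to buildings \cite{GS,BDDM}. Its projective version goes back to Katzarkov, Zuo and Eyssidieux; see \cite[Proposition 1.4.7]{Eys}.

\begin{thm}[Cadorel--Deng--Yamanoi {\cite[Theorem E]{CDY}}]\label{KZ}
Let $\ell$ be a prime and let $\rho\colon\pi_1(X)\to\GL_n(\bQ_\ell)$ be semisimple. There is a morphism of varieties $s_\ell\colon X\to S_\ell$ such that, for every connected Zariski closed $T\subset X$, the following are equivalent:
\begin{enumerate}
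\item $s_\ell(T)$ is a point;
\item the image of $\pi_1(T)$ in $\GL_n(\bQ_\ell)$ is bounded;
\item the image of $\pi_1(T')$ in $\GL_n(\bQ_\ell)$ is bounded, for every connected component $T'$ of the normalization of $T$.
\end{enumerate}
\end{thm}

\subsection{The archimedean place}

The Albanese construction behind Theorem \ref{KZ} applies just as well to the eigenvalues of a Higgs field.

\begin{prop}\label{arch}
Let $\theta$ be as in Theorem \ref{Mochizuki}. There is a morphism of varieties $s_\infty\colon X\to S_\infty$ which contracts an irreducible closed subvariety $T$ to a point if and only if $\theta(\xi)$ is nilpotent for every vector $\xi$ tangent to $T_\reg$.
\end{prop}

\begin{proof}
In the total space of $\Omega^1_{\bar X}(\log D)^{\oplus n}$, consider the tuples $(\eta_1,\dots,\eta_n)$ with $\prod_j(t-\eta_j)=\det(t-\theta)$. By tameness they form an algebraic subvariety, finite over $\bar X$. It maps onto $\bar X$, because the components of $\theta$ commute and so can be triangularized simultaneously at each point of $X$. Take a dominant component, and let $\pi\colon\bar X_1\to\bar X$ be the normalization of $\bar X$ in a Galois closure of its function field, with Galois group $G$. The eigenvalues $\eta_j$ of $\theta$ become sections of $\pi^\ast\Omega^1_{\bar X}(\log D)$.

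Let $\bar X_2\to\bar X_1$ be a resolution on which the preimage of $D$ has simple normal crossings, and let $X_i\subset\bar X_i$ be the preimage of $X$. The $\eta_j$ define logarithmic one-forms on $\bar X_2$. They are therefore pulled back from invariant forms on the semi-abelian variety $\Alb(X_2)$; see \cite{Fuj}. Let $B$ be the largest connected algebraic subgroup on which all these invariant forms vanish, and consider
\[
a\colon X_2\to Q:=\Alb(X_2)/B.
\]
An irreducible subvariety $V\subset X_2$ is contracted by $a$ if and only if all the $\eta_j$ vanish on $V_\reg$. Indeed, the $\eta_j$ come from $Q$, which gives one implication. Conversely, if they vanish on $V_\reg$, then they vanish on the image of $\Alb(V_\reg)$ in $\Alb(X_2)$, so this image lies in $B$.

In particular, $a$ contracts the fibres of $X_2\to X_1$, since these are connected and the $\eta_j$ are sections of the pull-back of $\Omega^1_X$. As $X_1$ is normal, $a$ descends to $a_1\colon X_1\to Q$. The $G$-invariant map $x_1\mapsto\sum_{\gamma\in G}[a_1(\gamma x_1)]$ descends in turn to a morphism $s_\infty\colon X\to\Sym^{|G|}Q$.

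Each irreducible component of $\pi^{-1}(T)$ maps onto $T$ and is the image of an irreducible closed subvariety $V\subset X_2$. The set $s_\infty(T)$ is a point if and only if $a$ contracts each of these $V$, that is, if and only if the $\eta_j$ vanish on each $V_\reg$. Since $V\to T$ is generically submersive, this means that the eigenvalues of $\theta(\xi)$ are zero for all $\xi$ tangent to $T_\reg$.
\end{proof}

\subsection{All places together}

\begin{cor}\label{all}
Let $p\colon\tilde X\to X$ be a connected Galois covering with group $\Gamma$, and let $\rho\colon\Gamma\to\GL_n(\bQ)$ be semisimple. There are a $\rho$-equivariant pluriharmonic map $u\colon\tilde X\to\cP_n$ and a morphism of varieties $\sigma\colon X\to S$ with the following properties.
\begin{enumerate}
\item If $Y\subset X$ is a connected closed subvariety contracted by $\sigma$, then the image of $\pi_1(Y)$ in $\GL_n(\bC)$ is discrete, and the Higgs field of $u$ is nilpotent along $p^{-1}(Y)$.
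\item The map $\sigma\circ p$ is locally constant on every compact analytic subset of $\tilde X$.
\end{enumerate}
\end{cor}

\begin{proof}
The representation $\rho$ stays semisimple over $\bC$ and over each $\bQ_\ell$. Take $u$ from Theorem \ref{Mochizuki}; it descends to $\tilde X$ by equivariance. As $\Gamma$ is finitely generated, $\rho$ takes values in $\GL_n(\bZ[1/N])$ for some $N$. Let $\sigma$ be the product of $s_\infty$ and of the $s_\ell$ for $\ell\mid N$.

1. By Theorem \ref{KZ}, the matrices in the image of $\pi_1(Y)$ have bounded denominators, so they form a discrete group. For the nilpotence, apply Proposition \ref{arch} to the Zariski closure $T$ of a holomorphic disc in $Y$. This closure is irreducible, and a dense open subset of the disc maps to $T_\reg$.

2. Let $Z\subset\tilde X$ be an irreducible compact analytic subset. By the theorems of Remmert and Chow, $T=p(Z)$ is an irreducible closed subvariety. By Lemma \ref{constant}, $\theta$ vanishes on $T_\reg$, so $s_\infty$ contracts $T$. Let $T'$ be the normalization of $T$. Since $Z$ is an irreducible component of $p^{-1}(T)$, its normalization is a compact connected component of $T'\times_X\tilde X$. Hence $\pi_1(T')$ has finite image in $\Gamma$, and each $s_\ell$ contracts $T$.
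\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The smooth quasi-projective case}

\begin{thm}\label{key}
Let $X$ be a connected smooth quasi-projective variety, and let $p\colon\tilde X\to X$ be a connected Galois covering with group $\Gamma$. If \textup{(M)} and \textup{(R)} hold, then $\tilde X$ has a total contraction.
\end{thm}

\begin{proof}
As $\Gamma$ is finitely generated, its semisimple rational representations can be listed as $\tau_1,\tau_2,\dots$. Apply Corollary \ref{all} to each of them. Put $\rho_k=\tau_1\oplus\dots\oplus\tau_k$. Let $u_k$ be the direct sum of the first $k$ pluriharmonic maps, and let $\sigma_k$ be the product of the first $k$ morphisms. The conclusions of Corollary \ref{all} hold for $(\rho_k,u_k,\sigma_k)$.

Fix $w\in\tilde X$. We shall construct a map $\varphi$ as in Lemma \ref{criterion}.

\medskip
\noindent\emph{Step 1: the fibres of the reductions.}
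The connected component of $p(w)$ in its $\sigma_k$-fibre is a closed subvariety that decreases with $k$. So it equals a fixed $Y$ for all large $k$, and we consider only such $k$. Let $\tilde Y$ be the connected component of $w$ in $p^{-1}(Y)$. Its stabilizer $\Gamma_Y$ is the image of $\pi_1(Y)$ in $\Gamma$. The group $\Lambda_k=\rho_k(\Gamma_Y)$ is discrete, and the Higgs field of $u_k$ is nilpotent along $\tilde Y$. Put
\[
o_k=u_k(w),\qquad E_k=p\bigl(\tilde Y\cap u_k^{-1}(o_k)\bigr)\subset Y .
\]
The preimage of $E_k$ in $\tilde Y$ is $\tilde Y\cap u_k^{-1}(\Lambda_ko_k)$, and the orbit $\Lambda_ko_k$ is closed and discrete. By Proposition \ref{nilpotent}(1), $E_k$ is therefore a closed complex analytic subset of $Y$.

\medskip
\noindent\emph{Step 2: $E_k$ is compact for large $k$.}
Let $Y'\to Y$ be the disjoint union of resolutions of the irreducible components of $Y$, and let $\bar Y'$ be given by (M). Apply (R) to the cyclic groups generated by the finitely many meridians. For all large $k$, the image of every meridian under $\rho_k$ then has infinite order.

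Suppose that $E_k$ is not compact for such a $k$. Its preimage in $Y'$ contains a sequence $y_i$ converging to a boundary point of $\bar Y'$. Take a unit polydisc centred at this point, in which the boundary is $z_1\cdots z_m=0$. Letting $z_1$ vary while the other coordinates stay fixed, we get a punctured disc $\Delta^\ast\to Y'$ through $y_i$. The circle $|z_1|=|z_1(y_i)|$ in it is a meridian, and its Poincar\'e length $\varepsilon_i$ tends to $0$.

Lift $\Delta^\ast\to Y$ to a map from the universal covering of $\Delta^\ast$ to $\tilde Y$. Since $y_i$ maps to $E_k$, we can arrange that a point above $y_i$ goes to a point $w_i$ with $u_k(w_i)=o_k$. The circle lifts to a path from $w_i$ to $\gamma_iw_i$, where $\gamma_i\in\Gamma_Y$ is the class of a meridian. By Proposition \ref{nilpotent}(2),
\[
\operatorname{dist}\bigl(o_k,\rho_k(\gamma_i)\,o_k\bigr)\leq C\varepsilon_i\longrightarrow0 .
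\]
For large $i$, the element $\rho_k(\gamma_i)$ thus lies in the stabilizer of $o_k$ in $\Lambda_k$. This stabilizer is finite, whereas $\rho_k(\gamma_i)$ has infinite order, a contradiction.

\medskip
\noindent\emph{Step 3: the compact set through $w$.}
The compact analytic sets $E_k$ decrease with $k$, so they equal a fixed $E$ for all large $k$. Let $F\subset\tilde Y$ be the connected component of $w$ in $p^{-1}(E)$. It is a Galois covering of a connected component of $E$, with group $\Gamma_F\subset\Gamma_Y$.

For large $k$, the connected set $u_k(F)$ lies in $\Lambda_ko_k$, so $u_k(F)=\{o_k\}$. This has two consequences. First, $F$ is the connected component of $w$ in the analytic set $\tilde Y\cap u_k^{-1}(o_k)$. Second, $\rho_k(\Gamma_F)$ fixes $o_k$ and is therefore finite. As this holds for all large $k$, every $\tau_i(\Gamma_F)$ is finite. By (R), $\Gamma_F$ is finite, so $F$ is compact.

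\medskip
\noindent\emph{Step 4: holomorphic equations for $F$.}
Fix a large $k$. Theorem \ref{integral}, applied to $u_k$ and $F$, gives a holomorphic map $f$ on a neighbourhood $U$ of $F$ in $\tilde X$. On $U$, put
\[
\varphi=(\sigma_k\circ p,\ f).
\]
The map $\varphi$ is constant on $F$. The set $\tilde Y$ is open in its fibre under $\sigma_k\circ p$, so near any point of $F$ the fibre $\varphi^{-1}(\varphi(w))$ coincides with $\tilde Y\cap f^{-1}(0)$. By Proposition \ref{nilpotent}(1) it coincides there with $\tilde Y\cap u_k^{-1}(o_k)$, and hence with $F$. Thus the connected compact set $F$ is open in $\varphi^{-1}(\varphi(w))$. This is condition (a) of Lemma \ref{criterion}.

Let $Z\subset\tilde X$ be a compact analytic subset. By Corollary \ref{all}(2), $\sigma_k\circ p$ is locally constant on $Z$. By Lemma \ref{constant} and the formula $df=g\theta g^{-1}$, the map $f$ is locally constant on $Z\cap U$. This is condition (b), and Lemma \ref{criterion} concludes the proof.
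\end{proof}

\subsection{The general case}

Let $X$, $H$ and $H_0$ be as in Theorem \ref{main}. The subgroup $H_1=H\cap H_0$ has finite index in both $H$ and $H_0$. Put $\Gamma=\pi_1(X)/H_1$ and $\tilde X=\tilde X^{H_1}$. The given representations factor through $\Gamma$, where their common kernel is the finite group $H_0/H_1$. So $\Gamma$ satisfies (R), by Lemma \ref{R}. Since $H_1\subset H$, Lemma \ref{M} shows that $\pi_1(X)\to\Gamma$ satisfies (M).

By Chow's lemma and resolution of singularities, there is a proper birational morphism $X'\to X$ with $X'$ smooth and quasi-projective. Its fibres are connected, because $X$ is normal. Hence $\mu\colon\tilde X':=X'\times_X\tilde X\to\tilde X$ is a fibration, and $\tilde X'$ is a connected Galois covering of $X'$ with group $\Gamma$. Property (M) passes to $X'$, since a variety proper over $X'$ is proper over $X$.

Theorem \ref{key} now provides a total contraction $q'\colon\tilde X'\to S$. It is constant on the fibres of $\mu$, which are connected and compact. As $\tilde X$ is normal, $q'=q\circ\mu$ for a holomorphic map $q\colon\tilde X\to S$. This map is again a fibration, so it is a total contraction of $\tilde X$. Lemma \ref{quotient} gives both assertions of Theorem \ref{main}.\qed

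\end{document}
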